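\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.74,0.78}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sH}{\mathsf H}
\newcommand{\sa}{\mathsf a}
\renewcommand{\sb}{\mathsf b}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

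\title{Optimal criteria for Gaussian limits of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caravenna and Cottini proved that a polynomial chaos is asymptotically Gaussian if its
second moment comes from bounded orders and from small disjoint boxes, and asked how far
these conditions are from optimal. We find the optimal second moment criterion: an explicit
condition which is necessary and sufficient for a Gaussian limit under every choice of
signs and of underlying variables. For variables with a given law, we determine the sharp
rate at which the order of a localized chaos may diverge. For Wiener chaos we remove both
assumptions: the distance of any square integrable functional from a Gaussian is at most a
universal constant times the Schatten $3$-norm of an operator built from its kernels.
\end{abstract}

\maketitle

\section{Introduction}

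This paper is about central limit theorems for \emph{polynomial chaos} (multi-linear
polynomials of independent variables) and \emph{Wiener chaos} (series of multiple Wiener
integrals). Motivated by directed polymers, Caravenna and Cottini
\cite[Theorems~2.1 and~2.5]{CC22} obtained Gaussian limits from two assumptions on the
squared coefficients: \emph{subcriticality}, which makes high orders negligible, and
\emph{spectral localization} in disjoint boxes. In \cite[Remark~2.2]{CC22} they raised the
question of optimality. It has since been shown that localization fails for many
asymptotically Gaussian homogeneous sums \cite{CCP25}, and that Gaussian limits occur in a
polymer regime where subcriticality fails \cite{CCR23}. The general theory, from the Fourth
Moment Theorem \cite{NuP05,NPR10,NP12} to the recent description of all limit laws
\cite{HMP24,Ass26}, concerns bounded orders. Our aim is to find what should replace the two
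assumptions.

\smallskip

Section~\ref{sec:results} contains our three main results, each with a comparison to
earlier work.
\begin{itemize}
\item Theorem~\ref{th:exact} gives a \emph{necessary and sufficient second moment
criterion}, with no a priori restriction on the orders. Localization is replaced by an
explicit condition on influences, while subcriticality turns out to be necessary if the
limit is to hold for all laws with finite variance.
\item Theorem~\ref{th:threshold} goes beyond subcriticality for a fixed law. If the boxes,
which may now overlap, have variance $\delta$, the order can grow up to
$\kappa^{-1}\log(1/\delta)$, where $\kappa$ is a log-Sobolev constant of the law.
\emph{This constant is sharp for every law.} For Gaussian and Rademacher variables we
obtain the exact admissible range.
\item Theorem~\ref{th:wiener} is a normal approximation bound for \emph{every} Wiener
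chaos, with no boxes and no restriction on the orders. It applies in regimes where the
fourth moment diverges.
\end{itemize}
The questions that we leave open are listed in Subsection~\ref{sec:persp}. The proofs occupy
Sections~\ref{sec:exact}--\ref{sec:wiener}, and a tail estimate is proved in
Appendix~\ref{sec:tail}.

\section{Criteria for polynomial and Wiener chaos}\label{sec:results}

\subsection{Polynomial chaos}

Fix a countably infinite set $\T$. We call $\eta^N=(\eta^N_t)_{t\in\T}$, $N\in\N$,
\emph{admissible} if for each $N$ the variables are independent, centered and of unit
variance, and the squares $(\eta^N_t)^2$ are uniformly integrable over $N$ and $t$. We study
\begin{equation}\label{eq:X}
 X_N=\sum_A q_N(A)\,\eta^N(A),\qquad \eta^N(A):=\prod_{t\in A}\eta^N_t,
\end{equation}
where $A$ runs over the finite nonempty subsets of $\T$. For a family $\cA$ of such sets,
let $\mu_N(\cA):=\sum_{A\in\cA}q_N(A)^2$. We always assume that
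\begin{equation}\label{eq:var}
 \sigma_N^2:=\E[X_N^2]=\sum_A q_N(A)^2\longrightarrow\sigma^2\in(0,\infty),
\end{equation}
and we say that \emph{the CLT holds} if $X_N\to\cN(0,\sigma^2)$ in distribution.

The \emph{influence} of $B\subset\T$ at order $k$ is
\[
 I_{N,k}(B):=\sum_{A\supset B,\ |A|=k}q_N(A)^2 .
\]
For $A$ with $q_N(A)\ne0$ and $|A|=k$, we set $\rho_N(A):=q_N(A)^2$ if $k=1$, and
\begin{equation}\label{eq:rho}
 \rho_N(A):=\max_{\emptyset\ne B\subsetneq A}\
 \frac{I_{N,k}(B)\,I_{N,k}(A\setminus B)}{q_N(A)^2}\qquad\text{if }k\ge2 .
\end{equation}
We consider two conditions, both of which depend only on $\mu_N$.
\begin{enumerate}
\item \emph{Subcriticality}, as in \cite{CC22}:
\begin{equation}\label{eq:sub}
 \lim_{K\to\infty}\ \limsup_{N\to\infty}\ \mu_N\big(|A|>K\big)=0 .
\end{equation}
\item \emph{Spectral singularity}:
\begin{equation}\label{eq:sing}
 \forall\eps>0:\qquad \lim_{N\to\infty}\ \mu_N\big(\rho_N(A)>\eps\big)=0,
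\end{equation}
i.e.\ when a set sampled from $\mu_N$ is cut in two, the joint law of the two pieces is
asymptotically singular with respect to the product of its marginals.
\end{enumerate}

\begin{theorem}[Optimal second moment criterion]\label{th:exact}
For coefficients $q_N$ satisfying \eqref{eq:var}, the following are equivalent.
\begin{itemize}
\item[(a)] Conditions \eqref{eq:sub} and \eqref{eq:sing} hold.
\item[(b)] The CLT holds for all coefficients $q'_N$ with $|q'_N|=|q_N|$ and all
admissible $\eta^N$.
\item[(c)] The CLT holds for the coefficients $|q_N|$ whenever the variables are i.i.d.,
with a centered law of unit variance that does not depend on $N$.
\end{itemize}
\end{theorem}

A criterion which only involves $\mu_N$ cannot see the signs of the coefficients. Hence any
such criterion valid for admissible variables, in particular that of \cite{CC22}, implies
(a). For nonnegative coefficients, as in polymer partition functions, (a) characterizes
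the universal validity of the CLT. The proof is in Section~\ref{sec:exact}.

\begin{remark}
Condition \eqref{eq:sing} is strictly weaker than localization, which asks for disjoint
boxes $\mathbb B_i\subset\T$ such that the masses $m_i:=\mu_N(A\subset\mathbb B_i)$ satisfy
$\sum_i m_i\to\sigma^2$ and $\max_i m_i\to0$. Put $q_N=1/N$ on the sets
$\{(1,a),(2,b),(3,a+b)\}$ with $a,b\in\mathbb Z/N\mathbb Z$. Then $\rho_N\equiv1/N$.
On the other hand, the first two points are independent under $\mu_N$, so
$\sum_i m_i\to1$ forces $\max_i m_i\to1$. See \cite{CCP25} for a systematic study of
such examples.
\end{remark}

\begin{remark}
For quadratic forms, \eqref{eq:sing} is a reformulation of de Jong's eigenvalue condition
\cite{deJ87}. More generally, (a)$\Rightarrow$(b) can be derived from the contraction
criteria in \cite{NP12,NPR10}, once \eqref{eq:sing} is related to operator norms. The new
points are the explicit form \eqref{eq:rho} and the converse, where no higher moment of
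$X_N$ is available. Positivity was used for inhomogeneous polynomials of bounded degree
in \cite{MM24}.
\end{remark}

\subsection{Beyond subcriticality}

Let now the $\eta^N_t=\eta_t$ be i.i.d.\ copies of a fixed centered variable $\eta$ of unit
variance. Given $K_N\in\N$ and $\delta_N\in(0,1)$, we call $(q_N)$
\emph{$(K_N,\delta_N)$-local} if there are families $\cA_N$ of sets of cardinality at most
$K_N$, with $\mu_N(\cA_N^c)\to0$, such that for every $s\in\T$
\begin{equation}\label{eq:local}
 \mu_N\big(A\in\cA_N:\ A\cap U_N(s)\ne\emptyset\big)\le\delta_N,
 \qquad\text{where}\quad U_N(s):=\bigcup_{A\in\cA_N,\ A\ni s}A .
\end{equation}
If each $A\in\cA_N$ lies in one of some disjoint boxes, then \eqref{eq:local} holds with
$\delta_N=\max_i m_i$. In general the neighborhoods $U_N(s)$ may overlap, as they do for a
quadratic form on an expander of bounded degree.

Write $\Ent(Y):=\E[Y\log Y]-\E[Y]\log\E[Y]$ for $Y\ge0$, and define
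\begin{equation}\label{eq:kappa}
 \kappa:=\sup_{a\in\R}\ \Ent\big((a+\eta)^2\big).
\end{equation}
By Rothaus' inequality \eqref{eq:rothaus}, $\kappa<\infty$ if and only if
$\E[\eta^2\log^+|\eta|]<\infty$. For Gaussian and Rademacher variables $\kappa=2$, by
Gross' log-Sobolev inequality and the limit $a\to\infty$.

\begin{theorem}[Sharp threshold for the order]\label{th:threshold}
Let $\delta_N\to0$ and $\ell_N:=\log(1/\delta_N)$. Call $(K_N,\delta_N)$ \emph{good} if the
CLT holds for every $(K_N,\delta_N)$-local sequence satisfying \eqref{eq:var}.
\begin{itemize}
\item[(i)] For any law of $\eta$, the sequence $(K_N,\delta_N)$ is good if
$\liminf_N\ell_N/K_N>\kappa$, and it is not good if $\liminf_N\ell_N/K_N<\kappa$.
\item[(ii)] If $\eta$ is Gaussian or Rademacher, $(K_N,\delta_N)$ is good if and only if
\begin{equation}\label{eq:airy}
 \frac{\ell_N-2K_N}{K_N^{1/3}}\longrightarrow+\infty .
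\end{equation}
Condition \eqref{eq:airy} is necessary for every law of $\eta$.
\end{itemize}
All the counterexamples are localized in disjoint boxes.
\end{theorem}

The proof, in Section~\ref{sec:threshold}, has two steps: we write $X_N$ as a martingale
transform and truncate its integrands, and then we show by the Efron--Stein inequality that
the conditional variance concentrates.

\begin{remark}
For Gaussian variables and disjoint boxes, the argument of \cite{CC22} works as long as
$8^{K_N}\delta_N\to0$, and sufficiency in Theorem~\ref{th:threshold} follows by optimizing
its Lyapunov exponent. That argument does not cover overlapping boxes, laws without
moments of order above two, or the converse. The question of how much a polynomial of degree
$K$ on the cube can concentrate on a small set was studied in \cite{PS16}, and the scale
$2K+O(K^{1/3})$ appears in \cite{Wei26}; we claim only its consequence for the CLT. The
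counterexample in (i) uses the mechanism known for sums of random exponentials \cite{BBM05}.
\end{remark}

\subsection{Wiener chaos}

Let $W$ be a Gaussian random measure on a Polish space $E$ with a $\sigma$-finite non-atomic
control measure. Any centered $F\in L^2$ which is measurable with respect to $W$ has an
expansion with symmetric kernels,
\[
 F=\sum_{k\ge1}\int_{E^k}f_k\,\dd W^{\otimes k},\qquad
 \E[F^2]=\sum_{k\ge1}k!\,\|f_k\|_{L^2}^2 .
\]
Let $\sQ_F$ be the operator on $\bigoplus_{r\ge1}L^2(E^r)$ whose block $\sQ_{r,s}$ has kernel
\begin{equation}\label{eq:Q}
 \frac{(r+s)!}{\sqrt{r!\,s!}}\ f_{r+s}(x,y),\qquad x\in E^r,\ y\in E^s,\quad r,s\ge1 .
\end{equation}
This is a Hankel operator on Fock space \cite{JPR87}, with the row and column of the vacuum
removed. If $F=\sum_Aq(A)g(A)$ is multi-linear in independent standard Gaussians $g_t$, then
in an orthonormal basis, and up to zero rows and columns, $\sQ_F$ is the matrix
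\begin{equation}\label{eq:Qdisc}
 \sQ_F(B,C)=q(B\cup C)\,\ind_{\{B\cap C=\emptyset\}},\qquad B,C\ne\emptyset .
\end{equation}
We denote by $\|\cdot\|_{S_p}$ the Schatten norm, that is, the $\ell^p$ norm of the singular
values. It is $+\infty$ if the blocks do not define a compact operator.

\begin{theorem}[Normal approximation for arbitrary orders]\label{th:wiener}
There is a universal constant $C_0$ with the following property. For every centered
$F\in L^2$ as above, with variance $\sigma^2>0$, and every $\phi\in C^2(\R)$ with bounded
second derivative,
\begin{equation}\label{eq:wiener}
 \big|\E[\phi(F)]-\E[\phi(\sigma Z)]\big|\le C_0\,\sigma\,\|\phi''\|_\infty\,\|\sQ_F\|_{S_3},
 \qquad Z\sim\cN(0,1).
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:wiener}. To compare with known results, let $F$ have unit
variance and order at most $K$. From \eqref{eq:Q},
\begin{equation}\label{eq:HS}
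 \|\sQ_F\|_{S_2}\le2^{K/2},\qquad
 \|\sQ_{r,k-r}\|_{S_4}^4=\tbinom kr^2\,k!^2\,\|f_k\otimes_rf_k\|^2,
\end{equation}
where $\otimes_r$ is the usual contraction. Set
$\lambda:=\max_{1\le r<k\le K}k!^2\|f_k\otimes_rf_k\|^2$. By
$\|\cdot\|_{S_3}^3\le\|\cdot\|_{S_2}\|\cdot\|_{S_4}^2$ we have
$\|\sQ_{r,k-r}\|_{S_3}^3\le\binom kr^{3/2}\lambda^{1/2}$. The blocks with a given $k$ lie in
different rows and columns, hence
\begin{equation}\label{eq:eight}
 \|\sQ_F\|_{S_3}\le\sum_{k\le K}2^{k/2}\lambda^{1/6}\le4\,(8^K\lambda)^{1/6}.
\end{equation}
In a fixed chaos, $\|\sQ_F\|_{S_3}\to0$ is thus equivalent to the vanishing of contractions,
which is necessary and sufficient for the CLT \cite{NuP05}. For disjoint boxes
$\lambda\le\max_i m_i$, so after an $L^2$ truncation we also recover
\cite[Theorem~2.5]{CC22}. For growing orders, \eqref{eq:eight} goes beyond the fourth moment.
Indeed, let $h_K$ be the normalized Hermite polynomial and
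$F=M^{-1/2}\sum_{i\le M}h_K(g_i)$. Then $\lambda=1/M$ and $\E[F^4]-3=9^{K+o(K)}/M$, so that
bounds through the fourth cumulant require $\lambda\le9^{-K+o(K)}$.

The next result shows that the rate and the normalization in \eqref{eq:wiener} are optimal,
and that the exponent $3$ is nearly so.

\begin{proposition}\label{pr:optimal}
All the variables below are centered, with unit variance.
\begin{itemize}
\item[(i)] In \eqref{eq:wiener}, $\|\sQ_F\|_{S_3}$ cannot be replaced by
$o(\|\sQ_F\|_{S_3})$.
\item[(ii)] There are $F_N$ in the chaos of order $2N$, with
$\sup_N\|\sQ_{F_N}\|_{S_3}<\infty$, which have a non-Gaussian limit. Hence \eqref{eq:wiener}
fails if $f_k$ is replaced in \eqref{eq:Q} by $w_kf_k$, for any $w_k\to0$.
\item[(iii)] For $p>4/(2-\log2)\approx3.06$, there are $F_N$ with
$\|\sQ_{F_N}\|_{S_p}\to0$ for which the CLT fails.
\end{itemize}
\end{proposition}

\begin{remark}
Second order Poincar\'e inequalities \cite{Cha09,NPR09} also apply to infinite expansions,
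but they require fourth moments of the Malliavin derivatives of $F$. The bound
\eqref{eq:wiener} involves only the kernels. The Hessian estimate in our proof comes from
the proof of the noncommutative Khintchine inequality by integration by parts, see
\cite{Tro18}, and the iteration of that inequality for chaos goes back to \cite{HP93}.
What we need is a version with constant exactly one, Lemma~\ref{lem:two}, which can be
iterated any number of times.
\end{remark}

\subsection{Conclusions and perspectives}\label{sec:persp}

Theorems~\ref{th:exact} and~\ref{th:threshold}(ii) are exact characterizations.
Theorem~\ref{th:threshold}(i) does not decide the boundary case
$\liminf\ell_N/K_N=\kappa$ for a general law. Without locality, we do not know the best base
in the condition $8^K\lambda\to0$: by Theorem~\ref{th:threshold} it lies between
$e^2\approx7.39$ and $8$. Likewise, the largest Schatten exponent which guarantees the CLT
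lies between $3$ and $4/(2-\log 2)$. It would also be interesting to estimate $\sQ_F$ for the
quasi-critical polymers of \cite{CCR23}, which we have not attempted.

\section{Proof of Theorem~\ref{th:exact}}\label{sec:exact}

The implication (b)$\Rightarrow$(c) is clear. We write $\sQ_{r,s}$ for the block $|B|=r$,
$|C|=s$ of the matrix \eqref{eq:Qdisc}, and we drop $N$ from the notation when convenient.

\subsection{Sufficiency}

Assume (a). Choose $\eps_N\to0$ with $\mu_N(\rho_N>\eps_N)\to0$, and then $K_N\to\infty$ with
$K_N2^{K_N}\sqrt{\eps_N}\to0$. By \eqref{eq:sub}, there are finite families $\cA_N$ with
$\mu_N(\cA_N^c)\to0$ on which $q_N\ne0$, $|A|\le K_N$ and $\rho_N\le\eps_N$. Up to an error
which vanishes in $L^2$, we may replace $q'_N$ by $q'_N\ind_{\cA_N}$. Let $\sQ$ be the matrix
of these new coefficients, while $I_k=I_{N,k}$ still refers to $q_N$.

Fix $r,s\ge1$ and $k=r+s$. By \eqref{eq:rho}, each nonzero entry of $\sQ_{r,s}$ satisfies
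\[
 |\sQ(B,C)|\le\sqrt\eps\ \frac{q(B\cup C)^2}{\sqrt{I_k(B)\,I_k(C)}} .
\]
The sum of $q(B\cup C)^2$ over the sets $C$ of size $s$ disjoint from $B$ equals $I_k(B)$,
and symmetrically in $B$ and $C$. By Cauchy--Schwarz,
$|\langle u,\sQ_{r,s}v\rangle|\le\sqrt\eps\,|u|\,|v|$. Therefore
$\|\sQ\|_{\op}\le K\sqrt\eps$, and by \eqref{eq:HS}
\[
 \|\sQ\|_{S_3}^3\le\|\sQ\|_{\op}\,\|\sQ\|_{S_2}^2\le K2^K\sqrt\eps\,\sigma_N^2\longrightarrow0 .
\]
Theorem~\ref{th:wiener}, whose proof is independent of this section, gives the CLT for
Gaussian variables. Moreover, for every $t\in\T$,
\[
 \sum_{A\in\cA_N,\ A\ni t}q(A)^2\le\eps+\sum_{k=2}^K\|\sQ_{1,k-1}\|_{\op}^2\le K\eps
 \longrightarrow0 .
\]
We conclude by the Lindeberg principle \cite[Theorem~2.6]{CSZ17}, in the form derived in
\cite[Section~4.4]{CC22}: if \eqref{eq:var} and \eqref{eq:sub} hold and
$\sup_t\sum_{A\ni t}q_N(A)^2\to0$, then replacing admissible variables by standard Gaussians
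does not change the limit in distribution. This proves (b).

\subsection{Necessity of subcriticality}

From now on we assume (c) and $q_N\ge0$. If \eqref{eq:sub} fails, there are $c>0$ and
$N_j\uparrow\infty$ with $\mu_{N_j}(|A|>4^j)\ge c$. Pick finite sets $\T_j\subset\T$ with
$\mu_{N_j}(A\not\subset\T_j)\le1/j$, and numbers $1\le a_1<a_2<\dots$ with
$a_{j+1}^2\ge j\,|\T_j|$. Let $\eta$ be symmetric, with $\P(|\eta|=a_j)=2^{-j}a_j^{-2}$ for
$j\ge1$ and the remaining mass at $0$. It has unit variance.

The truncation $\eta^{(j)}:=\eta\ind_{\{|\eta|\le a_j\}}$ is centered, with variance
$1-2^{-j}$. The probability that $\eta_t\ne\eta^{(j)}_t$ for some $t\in\T_j$ is at most
$|\T_j|/a_{j+1}^2\le1/j$. Hence $X'_j:=\sum_{A\subset\T_j}q_{N_j}(A)\eta^{(j)}(A)$ satisfies
$X_{N_j}-X_j'\to0$ in probability, while
\[
 \E[(X'_j)^2]\le\sum_A(1-2^{-j})^{|A|}\,q_{N_j}(A)^2\le\sigma^2-c+o(1).
\]
By Fatou's lemma, $X_{N_j}$ cannot converge to $\cN(0,\sigma^2)$, which contradicts (c).

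\subsection{Necessity of spectral singularity}

We first take Gaussian variables. Fix $k\ge2$, let $P_N$ be the component of order $k$ of
$X_N$, and let $c_4$ denote the fourth cumulant. We claim that $c_4(P_N)\to0$.

By Wick's formula, all joint moments and joint cumulants of the monomials $g(A)$ are
nonnegative. Since $q_N\ge0$, for every $n\in\N$ we obtain
\begin{equation}\label{eq:sandwich}
 \frac{(4n)!}{24^n\,n!}\,c_4(P_N)^n\le\E[P_N^{4n}]\le\E[X_NP_N^{4n-1}].
\end{equation}
For the first inequality, we keep only the partitions into blocks of size four in the
moment-cumulant formula. By hypercontractivity $P_N$ is bounded in every $L^p$. This justifies
\eqref{eq:sandwich} for infinite sums, and shows that $X_NP_N^{4n-1}$ is bounded in $L^{3/2}$.
Along any subsequence where $(X_N,P_N)$ converges in law to some $(X,P)$, we can therefore
pass to the limit in \eqref{eq:sandwich}. By (c), $X\sim\cN(0,\sigma^2)$, and H\"older's
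inequality gives
\[
 \E[P^{4n}]\le\E[X^{4n}]=\sigma^{4n}\,\frac{(4n)!}{4^n\,(2n)!}.
\]
Since $n!/(2n)!\le n^{-n}$, it follows that $0\le c_4(P)\le6\sigma^4/n$ for all $n$. This
proves the claim.

The fourth cumulant formula \cite[Lemma~5.2.4]{NP12} and \eqref{eq:HS} give
$c_4(P_N)\ge\sum_{r=1}^{k-1}\|\sQ_{r,k-r}\|_{S_4}^4$, where $\sQ$ is now built from $q_N$.
Thus
\begin{equation}\label{eq:opzero}
 \max_{1\le r<k}\|\sQ_{r,k-r}\|_{\op}\longrightarrow0 .
\end{equation}
We test $\sQ_{r,k-r}$ on the vectors $(\sqrt{I_k(B)})_{|B|=r}$ and
$(\sqrt{I_k(C)})_{|C|=k-r}$, whose squared norms are at most $\binom kr\sigma_N^2$. This yields
\[
 \sum_{|A|=k}q(A)^2\sqrt{\rho(A)}
 \le\sum_{r=1}^{k-1}\ \sum_{|B|=r,\ |C|=k-r}\sQ(B,C)\sqrt{I_k(B)I_k(C)}
 \le2^k\sigma_N^2\max_r\|\sQ_{r,k-r}\|_{\op}\longrightarrow0 .
\]
In view of \eqref{eq:sub}, to prove \eqref{eq:sing} it remains to show that
$\sup_tq_N(\{t\})\to0$.

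Suppose that $q_N(\{t_N\})\to a>0$ along a subsequence. We have
$I_{N,k}(\{t_N\})\le\|\sQ_{1,k-1}\|_{\op}^2$ for $k\ge2$. By \eqref{eq:opzero} and
\eqref{eq:sub}, for any law of the variables $X_N=a\eta_{t_N}+X_N'+o(1)$ in $L^2$, with $X'_N$
independent of $\eta_{t_N}$. For Rademacher variables this gives
$\E[e^{i\pi X_N/(2a)}]\to0$. A Gaussian characteristic function has no zeros, so (c) is
contradicted.\qed

\section{Proof of Theorem~\ref{th:threshold}}\label{sec:threshold}

\subsection{Preparation}

We identify $\T$ with $\N$ and define
\[
 \tau(K,L):=\sup_Y\ \E\big[Y^2\,\ind_{\{Y^2>L\}}\big],
\]
where $Y$ ranges over the multi-linear polynomials in finitely many $\eta_t$, possibly with a
constant term, of degree at most $K$ and with $\E[Y^2]\le1$. The next result is proved in
Appendix~\ref{sec:tail}.

\begin{lemma}[Tail estimate]\label{lem:tail}
If $\kappa<c<\infty$, then $\tau(K,e^{cK})\to0$ as $K\to\infty$. If $\eta$ is Gaussian or
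Rademacher, then $\tau(K,e^{2K+v})\le\exp(-\frac{\sqrt2}3v^{3/2}K^{-1/2})$ for all $v>0$.
\end{lemma}

Under either sufficient condition of Theorem~\ref{th:threshold}, there are $L_N\ge1$ such that
\begin{equation}\label{eq:L}
 K_NL_N\delta_N\to0\qquad\text{and}\qquad\tau(K_N,L_N)\to0 .
\end{equation}
Indeed, in case (i) pick $\kappa<c<c'<\liminf\ell_N/K_N$ and set $L_N=e^{c\ell_N/c'}$. For
large $N$ we have $K_N\le K'_N:=\lfloor\ell_N/c'\rfloor$, hence
$\tau(K_N,L_N)\le\tau(K'_N,e^{cK'_N})\to0$, and
$K_NL_N\delta_N\le K_N'e^{-(1-c/c')\ell_N}\to0$. In case (ii) set $v_N=(\ell_N-2K_N)/2$ and
$L_N=e^{2K_N+v_N}$. Then $v_N/K_N^{1/3}\to\infty$, which gives both $\tau(K_N,L_N)\to0$ and
$K_NL_N\delta_N=K_Ne^{-v_N}\to0$.

\subsection{Asymptotic Gaussianity}

We show that \eqref{eq:local} and \eqref{eq:L} imply the CLT. Up to an error which vanishes in
$L^2$, we may assume that $\cA_N$ is finite and supports $q_N$. Dropping $N$, we write
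\begin{equation}\label{eq:mart}
 X=\sum_tY_t\,\eta_t,\qquad Y_t:=\sum_{A:\ \max A=t}q(A)\,\eta(A\setminus\{t\}),
 \qquad w_t:=\E[Y_t^2].
\end{equation}
By \eqref{eq:local}, $\sum_{t\in U(s)}w_t\le\delta$ for all $s$, and in particular
$w_t\le\delta$. Let $\bar Y_t$ be the point of $[-\sqrt{Lw_t},\sqrt{Lw_t}]$ closest to $Y_t$,
and set $\bar X:=\sum_t\bar Y_t\eta_t$ and $V:=\sum_t\bar Y_t^2$. Both $Y_t$ and $\bar Y_t$
depend only on $(\eta_s)_{s<t}$, so
\[
 \E[(X-\bar X)^2]=\sum_t\E[(Y_t-\bar Y_t)^2]\le\tau(K,L)\,\sigma_N^2\longrightarrow0 .
\]
In particular $\E[V]=\E[\bar X^2]\to\sigma^2$.

Let a superscript $(s)$ indicate that $\eta_s$ is replaced by an independent copy. Note that
$Y_t^{(s)}=Y_t$ unless $t\in U(s)$. By Cauchy--Schwarz,
\[
 (V-V^{(s)})^2\le\bigg(\sum_{t\in U(s)}2\sqrt{Lw_t}\,|Y_t-Y_t^{(s)}|\bigg)^2
 \le4L\delta\sum_t(Y_t-Y_t^{(s)})^2 .
\]
Since $\sum_{s,t}\E[(Y_t-Y_t^{(s)})^2]=2\sum_A(|A|-1)q(A)^2$, the Efron--Stein inequality
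\cite[Theorem~3.1]{BLM13} gives
\[
 \Var(V)\le\frac12\sum_s\E[(V-V^{(s)})^2]\le4KL\delta\,\sigma_N^2\longrightarrow0 .
\]
Thus the conditional variance $V$ tends to $\sigma^2$ in probability. Finally
$\bar Y_t^2\le L\delta\to0$, so for every $\eps>0$
\[
 \sum_t\E\big[\bar Y_t^2\eta_t^2\,\ind_{\{|\bar Y_t\eta_t|>\eps\}}\big]
 \le\E[V]\ \E\big[\eta^2\,\ind_{\{\eta^2>\eps^2/(L\delta)\}}\big]\longrightarrow0 .
\]
The martingale CLT \cite[Theorem~35.12]{Bil95} shows that $\bar X$, hence $X$, converges to
$\cN(0,\sigma^2)$.

\subsection{Counterexamples}\label{sec:counter}

It suffices to find, along a subsequence, multi-linear polynomials $Y_N$ of degree at most
$K_N$ and events $D_N$ such that
\begin{equation}\label{eq:goal}
 \E[Y_N^2]\le1,\qquad\P(D_N)=o(\delta_N),\qquad\liminf_N\ \E[Y_N^2\ind_{D_N}]>0 .
\end{equation}
Indeed, these properties persist if we center $Y_N$ and normalize it to unit variance. Off
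the subsequence, put $Y_N=\eta_1$. Let $M_N=\lceil1/\delta_N\rceil$ and let $X_N$ be
$M_N^{-1/2}$ times the sum of $M_N$ copies of $Y_N$, built on disjoint boxes. This sequence is
$(K_N,\delta_N)$-local. Along the subsequence,
\[
 \E\big[Y_N^2\ind_{\{Y_N^2>M_N\}}\big]\ge\E[Y_N^2\ind_{D_N}]-M_N\,\P(D_N)
\]
stays bounded away from zero. Lindeberg's condition fails, hence so does the CLT, by Feller's
converse theorem. In both constructions below $K=K_N\to\infty$ along the subsequence, because
$\ell_N\to\infty$.

\medskip\noindent
\emph{The case $\liminf\ell_N/K_N<\kappa$.}
Choose $a\in\R$ and $0<c_1<c_2<c_3<\Ent((a+\eta)^2)$ such that $\ell_N\le c_1K_N$ along a
subsequence. Set
\[
 b:=\frac1{1+a^2},\qquad\xi_t:=\sqrt b\,(a+\eta_t),\qquad
 n:=\Big\lfloor\frac{c_2K}{c_3\,b}\Big\rfloor,\qquad\Pi:=\prod_{t\le n}\xi_t .
\]
Then $\E[\Pi^2]=1$, and the squared norm of the part of degree $k$ of $\Pi$ is the
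probability that a $\mathrm{Bin}(n,b)$ variable equals $k$. Since $nb\le(c_2/c_3)K$, the part
$Y$ of degree at most $K$ satisfies $\E[(\Pi-Y)^2]\to0$.

Let $D:=\{\Pi^2>e^{c_2K}\}$, so that $\P(D)\le e^{-c_2K}=o(\delta_N)$. Under the probability
$\Pi^2\,\dd\P$, the variables $\log\xi_t^2$ are i.i.d.\ with mean
$b\Ent((a+\eta)^2)\in(bc_3,\infty]$. By the law of large numbers $\E[\Pi^2\ind_D]\to1$, and
\eqref{eq:goal} follows.

\medskip\noindent
\emph{The case where \eqref{eq:airy} fails.}
There is $u_0\ge1$ with $\ell_N\le2K_N+u_0K_N^{1/3}$ along a subsequence. Let $\varphi$ be the
standard Gaussian density. The Plancherel--Rotach asymptotics \cite[Lemma~3.7.2]{AGZ10} state
that, as $j\to\infty$ and locally uniformly in $u$,
\begin{equation}\label{eq:PR}
 j^{1/12}\,(h_j\sqrt\varphi\,)\big(2\sqrt j+uj^{-1/6}\big)\longrightarrow\mathrm{Ai}(u).
\end{equation}
Recall that $\mathrm{Ai}>0$ on $[0,\infty)$. Put
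\[
 m:=\lfloor K^{1/3}\rfloor,\qquad y:=m^{-1/2}\sum_{K-m<j\le K}h_j,\qquad
 x_0:=2\sqrt K+u_0K^{-1/6}.
\]
For large $K$, if $x_0\le x\le x_0+K^{-1/6}$ and $K-m<j\le K$, then $x=2\sqrt j+uj^{-1/6}$ with
$0\le u\le u_0+3$. By \eqref{eq:PR}, $y(x)^2\varphi(x)\ge cK^{1/6}$ on this interval, for some
$c=c(u_0)>0$. Hence, for $Z\sim\cN(0,1)$,
\[
 \E\big[y(Z)^2\ind_{\{Z>x_0\}}\big]\ge c,\qquad
 \P(Z>x_0)\le e^{-2K-2u_0K^{1/3}}=o(\delta_N).
\]

It remains to pass to multi-linear polynomials in $\eta$. The variables
\[
 e_{j,n}:=\tbinom nj^{-1/2}\sum_{A\subset\{1,\dots,n\},\ |A|=j}\eta(A)
\]
are orthonormal, and $(e_{j,n})_{j\le K}$ converges in law to $(h_j(Z))_{j\le K}$ as
$n\to\infty$. This classical fact follows from Newton's identities, because the power sums
$n^{-r/2}\sum_{t\le n}\eta_t^r$ tend to $Z$, $1$ and $0$ for $r=1$, $r=2$ and $r\ge3$
respectively. Set $Y:=m^{-1/2}\sum_{K-m<j\le K}e_{j,n}$ and $D:=\{e_{1,n}>x_0\}$. By Fatou's
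lemma, for $n=n(K)$ large we have $\E[Y^2\ind_D]\ge c/2$ and $\P(D)\le2\P(Z>x_0)$. This gives
\eqref{eq:goal}.\qed

\section{Proofs of Theorem~\ref{th:wiener} and Proposition~\ref{pr:optimal}}
\label{sec:wiener}

We first bound third moments of matrix-valued chaos. We then apply this bound to the
integrands in \eqref{eq:mart}, to show that the quadratic variation is almost constant.

\subsection{A matrix inequality}

\begin{lemma}\label{lem:two}
For real matrices $\sa,\sb$ of the same size and $g\sim\cN(0,1)$,
\[
 \E\,\|\sa+g\sb\|_{S_3}^3\le
 \bigg\|\begin{pmatrix}\sa&\sb\\ \sb&0\end{pmatrix}\bigg\|_{S_3}^3 .
\]
\end{lemma}

\begin{proof}
Replacing $\sa$ by $\left(\begin{smallmatrix}0&\sa\\ \sa^T&0\end{smallmatrix}\right)$, and
likewise for $\sb$, doubles both sides. We may thus assume that $\sa,\sb$ are symmetric. For
$x\in\R$ and $s\in[0,1]$, define
\[
 H:=\begin{pmatrix}\sa+x\sb&\sqrt s\,\sb\\ \sqrt s\,\sb&0\end{pmatrix},\quad
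 \Delta:=\begin{pmatrix}\sb&0\\0&0\end{pmatrix},\quad
 J:=\begin{pmatrix}0&0\\0&\mathrm{Id}\end{pmatrix},\quad u(x,s):=\tr|H|^3 .
\]
The function $u$ is continuous, and it is $C^2$ for $s>0$, with derivatives of polynomial growth
in $x$. Since $\partial_sH=(JH+HJ)/(2s)$ and $HJH=s\Delta^2$, we have
\[
 \partial_su=3\tr\big(H|H|\,\partial_sH\big)=\frac3s\tr\big(|H|\,HJH\big)
 =3\tr\big(|H|\Delta^2\big).
\]
Next $\partial_xH=\Delta$. In an orthonormal eigenbasis of $H$, with eigenvalues $y_i$, the
standard formula for the Hessian of a trace function gives
\[
 \partial_x^2u=3\sum_{i,j}\frac{y_i|y_i|-y_j|y_j|}{y_i-y_j}\,\Delta_{ij}^2
 \le3\sum_{i,j}\big(|y_i|+|y_j|\big)\Delta_{ij}^2=6\tr\big(|H|\Delta^2\big),
\]
where the quotient means $2|y_i|$ if $y_i=y_j$. Hence $\frac12\partial_x^2u\le\partial_su$, so
$t\mapsto\E[u(\sqrt t\,g,1-t)]$ is nonincreasing on $[0,1]$. Its values at $t=1$ and $t=0$ are
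the two sides of the claimed inequality.
\end{proof}

Let $Y=\sum_{A\subset\{1,\dots,n\}}Y_A\,g(A)$ have matrix coefficients, where the empty set is
now allowed. Consider the block matrix
\[
 \sH_Y:=\big(Y_{B\cup C}\,\ind_{\{B\cap C=\emptyset\}}\big)_{B,C\subset\{1,\dots,n\}} .
\]
Then
\begin{equation}\label{eq:hankel}
 \E\,\|Y\|_{S_3}^3\le\|\sH_Y\|_{S_3}^3 .
\end{equation}
To see this, write $Y=Y'+g_nY''$ and apply Lemma~\ref{lem:two} conditionally on
$g_1,\dots,g_{n-1}$. The matrix
$\tilde Y=\left(\begin{smallmatrix}Y'&Y''\\Y''&0\end{smallmatrix}\right)$ is multi-linear in
$n-1$ variables, and $\sH_{\tilde Y}$ equals $\sH_Y$ up to reordering rows and columns. So
\eqref{eq:hankel} follows by induction on $n$.

\subsection{Multi-linear polynomials}

We prove \eqref{eq:wiener} for $F=\sum_Aq(A)g(A)$, a polynomial in $g_1,\dots,g_n$. By scaling
we may take $\sigma=1$. Write $F=\sum_tY_tg_t$ as in \eqref{eq:mart} and set $V:=\sum_tY_t^2$,
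so that $\E[V]=1$.

We apply \eqref{eq:hankel} to the row vector $Y=(Y_1,\dots,Y_n)$, for which
$\|Y\|_{S_3}=\sqrt V$. The rows of $\sH_Y$ are indexed by sets $B$, and its columns by pairs
$(C,t)$. The entry is $q(B\cup C\cup\{t\})$ if $B\cap C=\emptyset$ and $t$ exceeds all points
of $B\cup C$, and it is zero otherwise. We can therefore discard the columns with
$t\le\max C$ and label the others by the nonempty sets $C'=C\cup\{t\}$. The row $B=\emptyset$
is then the unit vector $q$, and the other rows form the matrix
\[
 \sQ'(B,C'):=\sQ_F(B,C')\,\ind_{\{\max B<\max C'\}} .
\]
With $\eps:=\|\sQ'\|_{S_3}$, the triangle inequality in $S_{3/2}$ gives
\begin{equation}\label{eq:V}
 \E[V^{3/2}]^{2/3}\le\|\sH_Y^T\sH_Y\|_{S_{3/2}}=\|qq^T+\sQ'^T\sQ'\|_{S_{3/2}}\le1+\eps^2 .
\end{equation}
By Cauchy--Schwarz, $1=\E[V]^2\le\E[V^{1/2}]\,\E[V^{3/2}]$, hence
$\E[V^{1/2}]\ge1-\frac32\eps^2$. This means that $\E[(\sqrt V-1)^2]\le3\eps^2$, and so
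\begin{equation}\label{eq:V1}
 \E|V-1|\le\|\sqrt V-1\|_{L^2}\,\|\sqrt V+1\|_{L^2}\le2\sqrt3\,\eps .
\end{equation}

List the nonempty sets in nondecreasing order of their maximum. Two sets with the same maximum
intersect, so the corresponding entry of $\sQ_F$ vanishes. Thus $\sQ'$ is the strictly upper
triangular part of $\sQ_F$. By Macaev's theorem \cite[Chapter~III]{GK70}, triangular truncation
is bounded on $S_p$ for $1<p<\infty$, with a constant depending only on $p$. Therefore
$\eps\le C_1\|\sQ_F\|_{S_3}$ for a universal $C_1$.

Finally, realize the $g_t$ as the increments of a Brownian motion over $[t-1,t]$. Then $F$ is
a stochastic integral with quadratic variation $V$. By the Dambis--Dubins--Schwarz theorem,
$F=\beta_V$ for a Brownian motion $\beta$ in a filtration for which $V$ is a stopping time.
Since $\E[V]<\infty$, It\^o's formula and optional stopping yield
\[
 \big|\E[\phi(\beta_V)]-\E[\phi(\beta_1)]\big|
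 =\frac12\,\bigg|\E\int_1^V\phi''(\beta_s)\,\dd s\bigg|
 \le\frac12\,\|\phi''\|_\infty\,\E|V-1| .
\]
Together with \eqref{eq:V1}, this proves \eqref{eq:wiener} with $C_0=\sqrt3\,C_1$.

\subsection{General functionals}

The left side of \eqref{eq:wiener} is continuous in $F\in L^2$. On chaos of order at most $K$,
so is the right side, because
$\|\sQ_F\|_{S_3}\le\|\sQ_F\|_{S_2}\le2^{K/2}\|F\|_{L^2}$. As the control measure is non-atomic,
multi-linear polynomials in the values of $W$ on finitely many disjoint sets are dense among
such $F$ \cite{Ito51}. Hence \eqref{eq:wiener} holds whenever the order is bounded.

For a general $F$ with $\|\sQ_F\|_{S_3}<\infty$, let $F^{(K)}$ have kernels $(1-k/K)^+f_k$. Then
$F^{(K)}\to F$ in $L^2$. Let $R_\theta$ be the unitary operator which multiplies the complexified
space $L^2(E^r)$ by $e^{ir\theta}$. The operator $\sQ_{F^{(K)}}$ is the average of
$R_\theta\sQ_FR_\theta$ against the Fej\'er kernel, which is a probability density. Thus
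$\|\sQ_{F^{(K)}}\|_{S_3}\le\|\sQ_F\|_{S_3}$, and we conclude by letting $K\to\infty$.\qed

\subsection{Proof of Proposition~\ref{pr:optimal}}

For (i), take $F=\sqrt{1-\eps^2}\,g+\eps(g^2-1)/\sqrt2$. Then $\|\sQ_F\|_{S_3}=\sqrt2\,\eps$,
while $\E[\sin F]-\E[\sin Z]=-\eps/\sqrt{2e}+O(\eps^2)$.

Next, let $F$ be $M^{-1/2}$ times the sum of $M$ copies, on disjoint boxes, of a centered
polynomial of unit variance and degree at most $K$. Then $\sQ_F$ is block diagonal, and
\eqref{eq:HS} gives
\begin{equation}\label{eq:boxes}
 \|\sQ_F\|_{S_p}\le M^{1/p-1/2}\,2^{K/2}\qquad\text{for }p\ge2 .
\end{equation}
For (iii), take the Gaussian counterexample of Subsection~\ref{sec:counter} with $K_N=N$ and
$\delta_N=e^{-2N}$. The right side of \eqref{eq:boxes} tends to zero as soon as
$\frac2p-1+\frac12\log2<0$.

For (ii), let $F'_N$ and $F''_N$ be two such sums on disjoint sets of variables, built from
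$g_1\cdots g_N$ with $M=9^N$. By \eqref{eq:boxes} and Theorem~\ref{th:wiener},
$F_N:=F'_NF''_N$ converges in law to the product of two independent standard Gaussians. The
matrix $\sH_{F'_N}$ is $\sQ_{F'_N}$ bordered by a row and a column of unit length, so its $S_3$
norm is $2^{1/3}+o(1)$, and the same holds for $F''_N$. Since $\sQ_{F_N}$ is a submatrix of
$\sH_{F_N}=\sH_{F'_N}\otimes\sH_{F''_N}$, we get $\|\sQ_{F_N}\|_{S_3}\le2^{2/3}+o(1)$.\qed

\appendix

\section{Proof of Lemma~\ref{lem:tail}}\label{sec:tail}

Let $Y=\sum_Ay_A\,\eta(A)$ have degree at most $K$, with $\E[Y^2]\le1$.

\subsection{Gaussian and Rademacher variables}

By hypercontractivity, $\E[|Y|^{2+2s}]\le(1+2s)^{K(1+s)}$ for $s>0$. The function
$(1+s)\log(1+2s)$ has value $0$ and derivative $2$ at the origin, and its second derivative is
$4s/(1+2s)^2\le4s$. It is thus at most $2s+\frac23s^3$, and Markov's inequality gives
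\[
 \E\big[Y^2\ind_{\{Y^2>e^{2K+v}\}}\big]\le\exp\big(-sv+\tfrac23Ks^3\big).
\]
We choose $s=\sqrt{v/(2K)}$. This computation also appears in \cite{Wei26}.

\subsection{General laws}

Now $\eta$ may have no moment of order above two. We discretize it, and we treat the
discretized variable by hypercontractivity and the remainder by entropy. Fix $\eps>0$ and set
$\theta:=(c-\kappa)/3$. We use Rothaus' inequality \cite[Lemma~5.1.4]{BGL14}: for centered $\xi$
and $a\in\R$,
\begin{equation}\label{eq:rothaus}
 \Ent\big((a+\xi)^2\big)\le\Ent(\xi^2)+2\,\E[\xi^2].
\end{equation}

\medskip\noindent
\emph{Step 1: discretization.}
Partition $\R$ into $\{|x|>n\}$ and finitely many intervals of length at most $1/n$. Let $\cG_t$
be generated by the cell containing $\eta_t$, and let $\cG$ be generated by all the $\cG_t$. We
claim that, for $n$ large enough,
\begin{equation}\label{eq:condent}
 \E\big[\Ent\big((a+b\eta_1)^2\,\big|\,\cG_1\big)\big]\le\eps\,b^2
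 \qquad\text{for all }a,b\in\R .
\end{equation}
By homogeneity we may take $b=1$. Set $\xi:=\eta_1-\E[\eta_1|\cG_1]$, $v:=\E[\xi^2|\cG_1]$ and
$\Psi(x):=x^2\log^+(x^2)$. By \eqref{eq:rothaus} and $-v\log v\le\sqrt v$, the left side of
\eqref{eq:condent} is at most $\E[\Psi(\xi)+\sqrt v+2v]$. Since $\Psi$ is even and convex, and
vanishes on $[-1,1]$, Jensen's inequality gives
\[
 \E[\Psi(\xi)]\le\E\big[\Psi(2\eta)\ind_{\{|\eta|>n\}}\big],\qquad
 \E[v]\le n^{-2}+\E\big[\eta^2\ind_{\{|\eta|>n\}}\big].
\]
Both bounds vanish as $n\to\infty$, because $\kappa<\infty$. We fix $n$ such that
\eqref{eq:condent} holds, and we set $G:=\E[Y^2|\cG]$.

\medskip\noindent
\emph{Step 2: comparison of $Y^2$ and $G$.}
Given $\cG$, the $\eta_t$ are independent, and $Y$ is affine in each of them. Tensorization of
entropy \cite[Theorem~4.10]{BLM13} and \eqref{eq:condent} yield
\[
 \E\big[Y^2\log(Y^2/G)\big]\le\eps\sum_t\sum_{A\ni t}y_A^2\le\eps K .
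\]
The negative part satisfies $\E[Y^2\log^+(G/Y^2)]\le\E[G]\le1$. Hence
\begin{equation}\label{eq:step2}
 \E\big[Y^2\ind_{\{Y^2>e^{\theta K}G\}}\big]\le\frac{\eps K+1}{\theta K}.
\end{equation}

\medskip\noindent
\emph{Step 3: tail of $G$.}
We claim that for all small $s>0$, depending only on $\theta$, the law and the partition,
\begin{equation}\label{eq:step3}
 \|G\|_{L^{1+s}}\le\sum_Ae^{(\kappa+\theta)s|A|}\,y_A^2 .
\end{equation}
Consider first $\alpha,\beta\ge0$ and $\gamma^2\le\alpha\beta$, and let
$\zeta:=\E[\alpha+2\gamma\eta_1+\beta\eta_1^2\,|\,\cG_1]$. We show that
\begin{equation}\label{eq:onesite}
 \|\zeta\|_{L^{1+s}}\le\alpha+e^{(\kappa+\theta)s}\beta .
\end{equation}
We may assume $\beta>0$ and $\alpha+\beta=1$, so that $\E[\zeta]=1$. The quadratic polynomial is
the sum of $\beta(\eta_1+\gamma/\beta)^2$ and a nonnegative constant. Entropy is subadditive and
decreases under conditional expectation, so $\Ent(\zeta)\le\kappa\beta$. As the partition is
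finite, $|\zeta-1|\le C_2\sqrt\beta$ with $C_2$ independent of $\alpha,\beta,\gamma$. Taylor's
formula in $s\le1$ and the inequality $x\log^2x\le(x-1)^2$ give
\[
 \E[\zeta^{1+s}]\le1+s\kappa\beta+\tfrac12s^2(1+C_2)\,C_2^2\,\beta\le1+s(\kappa+\theta)\beta
\]
for small $s$. This implies \eqref{eq:onesite}.

Now write $Y=Y'+\eta_tY''$, where $t$ is the last variable. Conditionally on $(\cG_r)_{r<t}$,
the variable $G$ has the form of $\zeta$, with $\alpha=\E[Y'^2|\cG]$, $\beta=\E[Y''^2|\cG]$ and
$\gamma=\E[Y'Y''|\cG]$. By \eqref{eq:onesite} and Minkowski's inequality,
\[
 \|G\|_{L^{1+s}}\le\|\alpha\|_{L^{1+s}}+e^{(\kappa+\theta)s}\|\beta\|_{L^{1+s}},
\]
and \eqref{eq:step3} follows by induction on the number of variables.

Fix $s$ so small that, in addition, $s(\kappa+\theta)\le\theta/2$. By \eqref{eq:step3},
\[
 \E\big[Y^2\ind_{\{G>e^{(\kappa+2\theta)K}\}}\big]
 \le e^{-s(\kappa+2\theta)K}\,\E[G^{1+s}]\le e^{-s\theta K/2}.
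\]
Since $c=\kappa+3\theta$, this bound and \eqref{eq:step2} give
$\limsup_K\tau(K,e^{cK})\le\eps/\theta$. We conclude by letting $\eps\downarrow0$.\qed

\end{document}
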